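\documentclass{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\numberwithin{equation}{section}

\title{A short proof of self-similar lifting\\ in the thin-film equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cuesta, Kn\"upfer and Vel\'azquez proved that the thin-film equation
\[
  h_t+(h^m h_{xxx})_x=0,\qquad m\in(0,4],
\]
has self-similar solutions which lift the tip of the cone $a|x|$. We give a short and self-contained proof of their theorem. After truncating the mobility, we use the intermediate value theorem to find a profile whose energy is nowhere positive. This one inequality shows both that the truncation is inactive and that the profile grows linearly. For $m=4$, an entropy formula shows that the exponents at infinity are simple, and the expansion of the profile follows.

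\medskip
\noindent\textbf{Short title:} A short proof of self-similar lifting.
\end{abstract}

\section{Introduction}

This paper is concerned with the thin-film equations
\begin{equation}\label{tfe}
  h_t+(h^m h_{xxx})_x=0\qquad\text{in }\{h>0\},
\end{equation}
where $m\in(0,4]$. Here $h(x,t)$ is the height of a viscous film which moves under surface tension, and $m$ encodes the slip law at the substrate. Near the point where two equal droplets touch, the height is close to a cone $a|x|$ with $a>0$. The question is whether the tip of this cone can leave the substrate in a self-similar way.

Non-negative weak solutions of \eqref{tfe} were constructed by Bernis and Friedman \cite{BF}, and the theory was developed further in \cite{BBD,BP}. Beretta, Bertsch and Dal Passo \cite{BBD} showed that initial data with zeros can give rise to more than one weak solution. For a recent uniqueness result, in a class which excludes lifting, see \cite{TC}. For $m=3$, the self-similar profile of two merging droplets was computed numerically and compared with experiments in \cite{HLES}.

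The existence of such a profile for all $m\in(0,4]$ is due to Cuesta, Kn\"upfer and Vel\'azquez \cite{CKV}. For $m\in(2,4)$ the cone is also a stationary weak solution, so their theorem gives an explicit example of non-uniqueness. Their proof, which is the only one known to us, is a shooting argument for a four-dimensional dynamical system, followed by a study of the orbits that avoid two invariant regions. We show that the two energy formulas found in \cite{CKV} give the profile directly. Our proof uses only calculus, the Cauchy--Schwarz inequality, and existence and continuous dependence for ordinary differential equations.

\medskip
\textbf{Structure of the paper.} Section~\ref{sec-results} contains the theorem and a comparison of the two proofs. The profile is constructed in Sections~\ref{sec-reform} and~\ref{sec-energy}. Its expansion for $m=4$ is derived in Section~\ref{sec-large}.

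\section{Statement of the results}\label{sec-results}

For $m\in(0,4)$ we put $\alpha=1/(4-m)$ and look for solutions $h=t^\alpha f(|x|/t^\alpha)$, $t>0$. For $m=4$ we fix any $b>0$, put $\alpha=b$, and look for solutions $h=e^{bt}f(|x|/e^{bt})$, $t\in\R$. In both cases \eqref{tfe} reduces to
\begin{equation}\label{ode}
  \alpha(f-yf_y)+(f^mf_{yyy})_y=0\qquad\text{for }y\in(0,\infty).
\end{equation}
An even profile of height one at the origin satisfies
\begin{equation}\label{init}
  f(0)=1,\quad f_y(0)=0,\quad f_{yy}(0)=\kappa,\quad f_{yyy}(0)=0.
\end{equation}
The parameter $\kappa$ has to be chosen so that $f$ stays positive and
\begin{equation}\label{lin}
  \frac{f(y)}{y}\to a\qquad\text{as }y\to\infty
\end{equation}
for some $a>0$. Then $h$ is positive, and it tends to $a|x|$ as $t\to0$ if $m<4$, and as $t\to-\infty$ if $m=4$.

The following is \cite[Theorem~2.1]{CKV}, with slightly better constants. (Numbered references to \cite{CKV} are to its arXiv version.)

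\begin{theorem}[Existence of a self-similar solution]\label{thm}
Let $m\in(0,4]$.
\begin{enumerate}
\item There are $\kappa\in(0,3\sqrt\alpha\,]\subset(0,\sqrt{12\alpha})$ and $a>0$ for which \eqref{ode}--\eqref{lin} has a smooth solution $f\ge\frac12$.
\item If $m=4$, then the polynomial
\[
  P(z)=(1-z^2)(2+z)+\frac{b}{a^4}
\]
has one positive root and two non-real roots $z_0,\bar z_0$, where $\Im z_0>0$ and $\Re z_0<-\frac32$. Moreover, there is $K\in\C$ such that the solution in (i) satisfies
\begin{equation}\label{expansion}
  f(y)=ay+\Re\big[Ky^{1+z_0}\big]+o\big(y^{1+\Re z_0}\big)\qquad\text{as }y\to\infty.
\end{equation}
\end{enumerate}
\end{theorem}

In particular, $z_0$ is the root specified in \cite{CKV}: it has the largest negative real part, and its imaginary part is non-negative.

\medskip
\textbf{Strategy of the proof.} Let $\alpha=1$. We replace $f^m$ by $\max\{f,\frac12\}^m$, so that every solution is global. There is a non-decreasing energy $E(y)$ which is non-positive at any zero of $f_{yy}$. The intermediate value theorem lets us place such a zero at any given point, and compactness then gives a $\kappa$ with $E\le0$ everywhere. For this $\kappa$, the energy formulas yield
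\[
  \frac{f(y)^2}{y}\ge\int_0^y f_s^2\,ds
  \qquad\text{and}\qquad
  f(y)=ay+o(\sqrt y).
\]
The inequality implies $f\ge\frac12$, which removes the truncation. Together with the second relation, it also excludes $a=0$. For $m=4$, a third formula gives $b/a^4>\frac23$, so $P$ has simple roots, and \eqref{expansion} follows by variation of constants.

\medskip
\textbf{Discussion.} Several ingredients are taken from \cite{CKV}, and we prove each of them again below. They are the two energy formulas (Lemmas~3.4 and~3.5 there), the sign arguments for extreme values of $\kappa$ (Lemmas~3.1 and~3.2), and the use of the Cauchy--Schwarz inequality to show that $f/y$ converges when $E\le0$ (proof of Lemma~3.9). Modifying the mobility near zero is a familiar device, see \cite{BF}. Our third formula is the self-similar form of the entropy identity for $\int h^{-1}\,dx$, one of a family used in \cite{BBD,BP}. The last step is a special case of Levinson's asymptotic integration \cite[Chapter~3, Section~8]{CL}, which we carry out by hand.

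What is new is the selection of $\kappa$ by the sign of $E$, and the use of the inequality above for the positivity of both $f$ and $a$. Part (i) then needs no dynamical system, no analysis of solutions that touch down, no bounds on $yf_y/f$, no separate treatment of the case $E>0$, and no linearization at infinity. In \cite{CKV} that linearization is what gives $a>0$. It also gives a fast rate of convergence for $m<4$, which is not part of the theorem and which we do not recover.

The bound $b/a^4>\frac23$ also settles a point that is not discussed in \cite{CKV}. If $b/a^4$ were equal to $(14\sqrt7-20)/27\approx0.631$, then $z_0$ would be a double root, and a factor $\log y$ could appear in \eqref{expansion}.

\section{Proof of the results}

\subsection{Reformulation of the problem and extreme values of $\kappa$}\label{sec-reform}

If $f$ solves \eqref{ode} with $\alpha=1$, then $f(\alpha^{1/4}y)$ solves it for general $\alpha$. This substitution multiplies $\kappa$ by $\alpha^{1/2}$ and $a$ by $\alpha^{1/4}$. It therefore preserves $P$ and the form of \eqref{expansion}, and we assume from now on that $\alpha=1$.

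Let $M(f):=\max\{f,\frac12\}^m$. For $\kappa\in\R$ we solve
\begin{equation}\label{trunc}
  \big(M(f)f_{yyy}\big)_y=yf_y-f
\end{equation}
with the initial conditions \eqref{init}. The functions
\[
  u:=yf_y-f,\qquad v:=f_{yy},\qquad w:=M(f)f_{yyy}
\]
satisfy
\begin{equation}\label{sys}
  u_y=yv,\qquad v_y=\frac{w}{M(f)},\qquad w_y=u,\qquad (u,v,w)(0)=(-1,\kappa,0).
\end{equation}
Written as a first order system for $(f,f_y,v,w)$, equation \eqref{trunc} has a locally Lipschitz right-hand side. Since $1/M$ is bounded, this right-hand side grows at most linearly in the unknowns. Hence the solution exists on $[0,\infty)$ and depends continuously on $\kappa$.

\begin{lemma}[The cases $\kappa=0$ and $\kappa=3$]\label{lem-ends}
If $\kappa=0$, then $v<0$ on $(0,\infty)$. If $\kappa=3$, then $v>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\kappa=0$. Since $u(0)=-1$, both $w$ and $v$ are negative for small $y>0$. If $v$ had a first positive zero $y_1$, then \eqref{sys} would give $u\le-1$ and $w<0$ on $(0,y_1]$. Hence $v(y_1)<0$, a contradiction.

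Let $\kappa=3$ and suppose that $v$ has a first zero $y_1$. On $[0,y_1]$ we have $v\ge0$, and so $M(f)\ge1$ and $u\ge-1$. Integrating the equations in \eqref{sys} one after another, we find on this interval
\[
  w\ge-y,\qquad v\ge3-\frac{y^2}{2},\qquad
  u\ge-1+\frac{3y^2}{2}-\frac{y^4}{8},\qquad
  w\ge-y+\frac{y^3}{2}-\frac{y^5}{40}.
\]
Thus $y_1>2$ and $w(2)>0$. As $w_{yy}=yv\ge0$ and $w(0)=0$, convexity gives $w>0$ on $[2,y_1]$. Hence $v(y_1)>v(2)>0$, a contradiction.
\end{proof}

\subsection{Energy formulas and existence of the profile}\label{sec-energy}

\begin{lemma}[Energy formulas]\label{lem-energy}
For any $\kappa$, the function $E:=vw-\dfrac{u^2}{2y}$ satisfies, for $y>0$,
\begin{align}
  E_y&=\frac{u^2}{2y^2}+\frac{w^2}{M(f)},\label{E1}\\
  E+\frac{f^2}{2y}&=\int_0^y\Big(\frac{f_s^2}{2}+\frac{w^2}{M(f)}\Big)\,ds.\label{E2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{sys}, we have $(vw)_y=w^2/M(f)+uv$ and $(u^2/2y)_y=uv-u^2/2y^2$. This gives \eqref{E1}. The left-hand side of \eqref{E2} equals $vw+ff_y-\frac12yf_y^2$. This expression vanishes at $y=0$, and its derivative is
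\[
  \frac{w^2}{M(f)}+uv+\frac{f_y^2}{2}+(f-yf_y)v=\frac{w^2}{M(f)}+\frac{f_y^2}{2}.\qedhere
\]
\end{proof}

\begin{proposition}[Existence of the profile]\label{prp-exist}
There are $\kappa\in(0,3]$ and $a>0$ for which the solution of \eqref{trunc}, \eqref{init} satisfies $f\ge\frac12$, \eqref{lin} and
\begin{equation}\label{L2}
  \int_1^\infty\frac{u^2}{y^2}\,dy<\infty.
\end{equation}
\end{proposition}

\begin{proof}
{\it Choice of $\kappa$.} For $L>0$, consider the compact set
\[
  S_L:=\{\kappa\in[0,3]:E(L)\le0\}.
\]
By Lemma~\ref{lem-ends} and the intermediate value theorem, some $\kappa\in(0,3)$ gives $v(L)=0$, and this $\kappa$ lies in $S_L$. By \eqref{E1}, the sets $S_L$ shrink as $L$ increases. They therefore have a common point $\kappa$, for which $E\le0$ on $(0,\infty)$.

\medskip
{\it Lower bound.} From $E\le0$, \eqref{E2} and the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{key}
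  \frac{f(y)^2}{y}\ge\int_0^yf_s^2\,ds\ge\frac{(f(y)-1)^2}{y}\qquad\text{for all }y>0.
\end{equation}
Thus $f^2\ge(f-1)^2$, that is, $f\ge\frac12$. It follows that $\kappa\neq0$, because for $\kappa=0$ Lemma~\ref{lem-ends} and $f_y(0)=0$ give $f\to-\infty$.

\medskip
{\it Linear growth.} By \eqref{E1} and $E\le0$, the integral in \eqref{L2} is at most $-2E(1)$. Since $(f/y)_y=u/y^2$ and
\[
  \int_y^\infty\frac{|u|}{s^2}\,ds\le y^{-1/2}\Big(\int_y^\infty\frac{u^2}{s^2}\,ds\Big)^{1/2}=o(y^{-1/2}),
\]
the quotient $f/y$ has a finite limit $a\ge0$, and $f=ay+o(\sqrt y)$. If $a=0$, then $f^2/y\to0$, and \eqref{key} forces $f_y\equiv0$. This is impossible since $\kappa>0$.
\end{proof}

\subsection{Behavior for large $y$ in the case $m=4$}\label{sec-large}

In this section $m=4$, and $f$ is the profile of Proposition~\ref{prp-exist}, so that $M(f)=f^4$. We write $c:=a^{-4}$, so that $P(z)=(1-z^2)(2+z)+c$.

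By \eqref{L2} and the Cauchy--Schwarz inequality, $w=w(1)+\int_1^yu\,ds=O(y^{3/2})$. Hence $f_{yyy}=w/f^4=O(y^{-5/2})$. We integrate three times. By \eqref{lin}, the limits of $f_{yy}$ and $f_y$ must be $0$ and $a$, and so
\begin{equation}\label{decay}
  f_{yy}=O(y^{-3/2}),\qquad f_y=a+O(y^{-1/2}),\qquad f=ay+O(y^{1/2}).
\end{equation}

\begin{lemma}[The roots of $P$]\label{lem-roots}
We have $c>\frac23$. The polynomial $P$ has one real root $z_1>1$ and two non-real roots $z_0,\bar z_0$ with $\Re z_0<-\frac32$.
\end{lemma}

\begin{proof}
The function
\[
  F:=\frac yf+f^2f_{yyy}+2ff_yf_{yy}-\frac23f_y^3
\]
vanishes at $y=0$ and satisfies the entropy formula
\[
  F_y=\frac{f-yf_y+(f^4f_{yyy})_y}{f^2}+2ff_{yy}^2=2ff_{yy}^2.
\]
By \eqref{decay} and the bound on $f_{yyy}$, the two middle terms of $F$ tend to zero as $y\to\infty$. Therefore
\[
  \frac1a-\frac23a^3=2\int_0^\infty ff_{yy}^2\,dy>0,
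\]
which means $c>\frac23$.

On $(-\infty,1]$, the minimum of $(1-z^2)(2+z)$ is attained at $z=-(2+\sqrt7)/3$ and equals $(20-14\sqrt7)/27>-\frac23$. Thus $P>0$ on $(-\infty,1]$. On $[1,\infty)$ we have $P'<0$, and $P(z)\to-\infty$ as $z\to\infty$. So $P$ has exactly one real root $z_1$, which is simple and larger than $1$. The three roots add up to $-2$, whence $\Re z_0=-1-z_1/2<-\frac32$.
\end{proof}

We fix the notation by $\Im z_0>0$ and put $\lambda:=-\Re z_0$.

\begin{lemma}[The leading mode]\label{lem-mode}
There is $k\in\C$ such that $u/y=\Re[ky^{z_0}]+o(y^{-\lambda})$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Regard $X:=(u/y,\,yv,\,w/y^2)$ as a function of $\xi=\log y\ge0$. By \eqref{sys},
\[
  X_\xi=AX+\Big(\frac{y^4}{f^4}-c\Big)\begin{pmatrix}0\\X_3\\0\end{pmatrix},
  \qquad
  A:=\begin{pmatrix}-1&1&0\\0&1&c\\1&0&-2\end{pmatrix},
\]
and $\det(A-zI)=P(z)$. By \eqref{decay} and $w=O(y^{3/2})$, both $X$ and $y^4/f^4-c$ are $O(e^{-\xi/2})$.

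Let $e_1\in\R^3$ and $e_0\in\C^3$ be eigenvectors of $A$ for $z_1$ and $z_0$. By Lemma~\ref{lem-roots} we can write $X=x_1e_1+\Re[x_0e_0]$ with unique $x_1\in\R$ and $x_0\in\C$, and then $(x_j)_\xi=z_jx_j+O(e^{-\xi/2}|X|)$. Suppose that $X=O(e^{-\sigma\xi})$ for some $\sigma\ge\frac12$. Then
\begin{equation}\label{voc}
  \big(e^{-z_j\xi}x_j\big)_\xi=O\big(e^{-(\Re z_j+\sigma+1/2)\xi}\big),\qquad j=0,1.
\end{equation}
Since $e^{-z_1\xi}x_1\to0$, integration over $(\xi,\infty)$ gives $x_1=O(e^{-(\sigma+1/2)\xi})$. If $\sigma+\frac12\le\lambda$, integration over $(0,\xi)$ gives $x_0=O(\xi e^{-(\sigma+1/2)\xi})$, so we may replace $\sigma$ by $\sigma+\frac14$.

Starting from $\sigma=\frac12$, we reach $\sigma+\frac12>\lambda$ after finitely many steps. Then $x_1=o(e^{-\lambda\xi})$. Moreover, the right-hand side of \eqref{voc} is integrable for $j=0$, so $e^{-z_0\xi}x_0$ has a finite limit. Taking the first component of $X$ gives the claim.
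\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
As explained in Section~\ref{sec-reform}, it suffices to treat $\alpha=1$.

{\it (i):} The function $f$ of Proposition~\ref{prp-exist} satisfies $f\ge\frac12$, so $M(f)=f^m$. It is therefore a smooth solution of \eqref{ode}--\eqref{lin}, with $\kappa\in(0,3]$ and $a>0$.

{\it (ii):} The statement on the roots of $P$ is Lemma~\ref{lem-roots}. By Lemma~\ref{lem-mode},
\[
  \frac{f(y)}y=a-\int_y^\infty\frac{u}{s^2}\,ds=a+\Re\Big[\frac{k}{z_0}\,y^{z_0}\Big]+o(y^{-\lambda}),
\]
which is \eqref{expansion} with $K=k/z_0$.
\end{proof}

\end{document}
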